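\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}
\newenvironment{proof}{\noindent Proof.}{\hfill$\Box$\par\medskip}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\bc}{{\bf c}}
\newcommand{\bn}{{\bf n}}
\newcommand{\bt}{{\bf t}}
\newcommand{\ff}{{\bf f}}
\newcommand{\CC}{\mathcal C}

\begin{document}

\begin{center}
{\Large \bf The survival probability}

\vspace{0.3cm}

{\Large \bf of a decomposable multitype branching process}

\vspace{0.3cm}

{\Large \bf in iid random environment}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

\noindent{\bf\small Abstract.}
We determine how fast a multitype branching process in iid random environment dies out when its types split into any finite number of classes, connected in an arbitrary way. Under boundedness and non degeneracy assumptions, the survival probability at time $n$ is of order $\rho^n n^\alpha$ in the subcritical case, with explicit $\rho$ and $\alpha$. The rate $\rho$ may exceed the rate of every class, and the possible exponents $\alpha$ are $-3/2$ and $-1/2,0,1/2,1,\ldots$ In the critical case the survival probability is equivalent to $C(\ln n)^{\kappa-1}n^{-1/2}$, where $\kappa$ is the largest number of critical classes that a line of descent can visit, and we identify the constant $C$.

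\section{Introduction and main results}

\subsection{Historical context}

For a single type branching process in iid random environment, the probability of survival up to time $n$ decays in one of four classical ways. It is of order $n^{-1/2}$ in the critical case \cite{Ko,GK}. It is of order $\rho^n$, $\rho^nn^{-1/2}$ or $\rho^nn^{-3/2}$ in the \emph{strongly}, \emph{intermediately} and \emph{weakly} subcritical cases \cite{GL,GKV}.

With several types, these regimes were recovered one at a time. The critical case is due to Le Page, Peign\'e and Pham \cite{LPP} and to Vatutin and Dyakonova \cite{VD1}, and the strongly subcritical case to Vatutin and Wachtel \cite{VW}. The order of magnitude was found by Vatutin and Dyakonova \cite{VD2} in the intermediate case and by Peign\'e and Pham \cite{PP} in the weak case; see \cite{VD3} for matrices with a common eigenvector, and \cite{PP2,GX,GQX} for the related conditioned local limit theorems. In these works on branching processes, every type begets every other type.

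This excludes irreversible mutations and one way migrations, which lead to \emph{decomposable} processes. In a constant environment, these were analyzed by Ogura \cite{Og} and by Foster and Ney \cite{FN}: a line of $\kappa$ critical types survives with probability of order $n^{-2^{1-\kappa}}$. In a random environment, the results we know of concern a first type which feels the environment and feeds types which do not \cite{VDJS,VL}, or two populations which do not beget each other \cite{Ar}.

In this paper all classes of types feel the environment, and neither their number nor their connections are restricted. We find the decay of the survival probability in every critical and subcritical regime. The four classical behaviors turn out to be the first terms of two infinite families.

Part of the subcritical picture has a known counterpart for the rightmost particle of a reducible spatial branching process. Our formula for $\rho$ has the same ordered minimax form as the formula of Biggins \cite{Bi} for the speed. For two types, some of our exponents correspond to the logarithmic corrections found in \cite{BM,MR} for branching Brownian motion. Logarithmic corrections also occur for affine recursions with triangular matrices \cite{DZ}. We do not use these results.

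\subsection{Notations and assumptions}

The types are $1,\ldots,p$. Populations are row vectors in $\mathbb N^p$, and $|\cdot|$ is the $\mathbb L^1$ norm of a vector or of a matrix. The environment $\ff=(f_n)_{n\ge0}$ is an iid sequence of $p$-tuples of probability generating functions. Given $\ff$, individuals reproduce independently, and the offspring $\xi_n^{(i)}\in\mathbb N^p$ of an individual of type $i$ in generation $n$ has generating function $f_n^{(i)}$. We write $Z_n$ for the population at time $n$, and $\PP^\ff,\EE^\ff$ for probability and expectation given $\ff$. The mean matrices are $M_n(i,j)=\EE^\ff[\xi_n^{(i)}(j)]$. Under $\PP$ the process starts from one individual of type $1$; under $\PP_z$ it starts from $z$.

We say that $i$ \emph{leads to} $j$ if there is a path $i=i_0,\ldots,i_h=j$, $h\geq1$, with $\EE[M_0(i_{k-1},i_k)]>0$ for all $k$. We delete the types which cannot appear in the process. The types which lead to themselves split into communication \emph{classes}. We assume that the set $\CC$ of classes is not empty, since otherwise $Z_p=0$. For distinct classes, $c\to d$ means that the types of $c$ lead to those of $d$; this relation is transitive. A \emph{chain} is a sequence $\bc=(c_1\to\cdots\to c_m)$ with $m\ge1$.

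Let $Z_n^c$ and $M_n^c$ be the restrictions of $Z_n$ to $c$ and of $M_n$ to $c\times c$. For $k\le l$, we set
\[
M^c_{k,l}=M_k^c\cdots M_{l-1}^c,\qquad S^c_{k,l}=\ln\big(|M^c_{k,l}|/\#c\big),\qquad S_n^c=S_{0,n}^c,
\]
an empty product being the identity. We assume that the following holds for some constants $K$ and $n_0\geq1$.

\medskip
\noindent{\bf P1} {\it \underline{Moment assumption}: $\EE^\ff[|\xi_0^{(i)}|^2]\le K$ almost surely, for every type $i$.}

\medskip
\noindent{\bf P2} {\it \underline{Primitivity of each class}: for every $c\in\CC$, all the entries of $M^c_{0,n_0}$ are almost surely at least $1/K$.}

\medskip
\noindent The blocks $M_n^c$ may have zero entries, and the passage from one class to another may be impossible in some environments. Under {\bf P1} and {\bf P2}, the limits
\[
\gamma_c=\lim_{n}\frac{\EE[S_n^c]}n,\qquad \lambda_c(\theta)=\lim_n\EE\big[e^{\theta S_n^c}\big]^{1/n},\qquad \Sigma_{cd}=\lim_n\frac{{\rm Cov}(S_n^c,S_n^d)}n
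\]
exist (see Section \ref{products}). We set $\sigma_c=\sqrt{\Sigma_{cc}}$ and $r_{cd}=\Sigma_{cd}/(\sigma_c\sigma_d)$.

\medskip
\noindent{\bf P3} {\it \underline{Non degeneracy}: $\sigma_c>0$ for every class $c$, and $|r_{cd}|<1$ whenever $c\ne d$.}

\medskip
\noindent No non lattice assumption is made. A class is supercritical, critical or subcritical when $\gamma_c>0$, $\gamma_c=0$ or $\gamma_c<0$ respectively. If some class is supercritical, the process survives forever with positive probability, by (\ref{second}) below. Two cases remain.

\medskip
1. \underline{All classes are subcritical.} The functions $\lambda_c$ are analytic and strictly convex. For a chain $\bc$, we set
\begin{equation}\label{rho}
\rho(\bc)=\min_{1\ge\theta_1\ge\cdots\ge\theta_m\ge0}\ \max_{1\le j\le m}\lambda_{c_j}(\theta_j)\in\,]0,1[.
\end{equation}
The set $\Theta$ of minimizers is convex, and $\theta_m>0$ on $\Theta$. An index $j$ is \emph{active} if $\lambda_{c_j}(\theta_j)=\rho(\bc)$ at every point of $\Theta$. By strict convexity, $\theta_j$ is then constant on $\Theta$. Averaging points of $\Theta$ gives a minimizer with $\lambda_{c_j}(\theta_j)<\rho(\bc)$ for all inactive $j$; in particular, some index is active.

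We group the active indices according to the value of $\theta_j$. To each group we attach a \emph{word} in the letters $+,0,-$. It lists the signs of the $\lambda'_{c_j}(\theta_j)$ by increasing $j$, and it is \emph{preceded by an extra letter $+$ if the value of the group is $1$}.

These words are \emph{admissible}, which means that they neither begin with $-$ nor end with $+$. Indeed, if a word began with a $-$ at index $j$, we could increase slightly all the $\theta_i$ with $i\le j$ and $\theta_i=\theta_j$ in the minimizer above, and $j$ would not be active. The other end is symmetric.

In an admissible word $w$, a letter is \emph{long} if it is a $0$, a $+$ with a $-$ somewhere after it, or a $-$ with a $+$ somewhere before it. The other letters are \emph{short}. Let $l(w)$ and $s(w)$ be the numbers of long and short letters. Let $\chi(w)=1$ if some $+$ comes before some $-$, and $\chi(w)=0$ otherwise. We set
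\[
\epsilon(w)={\bf 1}_{\{w\text{ begins with }0\}}+{\bf 1}_{\{w\text{ ends with }0\}},\qquad
g(w)=l(w)+\frac{s(w)-\epsilon(w)-\chi(w)-1}2 .
\]
The one letter word $0$ has $g=-1/2$, and every other admissible word has $g\ge1/2$. If $w^1,\ldots,w^q$ are the words of $\bc$, we set
\begin{equation}\label{alpha}
\alpha(\bc)=-\frac32\quad\text{if every $w^i$ is the word }0,\qquad
\alpha(\bc)=-1+\sum_{i:\,w^i\ne0}g(w^i)\quad\text{otherwise.}
\end{equation}

2. \underline{Some class is critical and none is supercritical.} Let $\kappa$ be the largest length of a chain of critical classes. For critical classes $c\to d$, we define $\omega_{cd}\in\,]0,\pi[$ and $\beta_{cd}>0$ by
\[
\cos\omega_{cd}=\frac{\sigma_c-r_{cd}\sigma_d}{\sqrt{\sigma_c^2+\sigma_d^2-2r_{cd}\sigma_c\sigma_d}},\qquad
\beta_{cd}=\frac{\sqrt{1-r_{cd}^2}}{2\,\omega_{cd}}.
\]

\noindent{\bf Notation.} {\it The letters $C$ and $\eta$ stand for positive constants, large and small respectively, which may change from line to line. We write $\phi\preceq\psi$ for $\phi\le C\psi$, and $\phi\asymp\psi$ for $\phi\preceq\psi\preceq\phi$.}

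\subsection{Main statements}

\begin{theo}\label{sub}
Assume {\bf P1}--{\bf P3} and $\max_c\gamma_c<0$. Let $\rho$ be the maximum of $\rho(\bc)$ over all chains, and $\alpha$ the maximum of $\alpha(\bc)$ over the chains with $\rho(\bc)=\rho$. Then, for $n\ge1$,
\[
\PP(|Z_n|>0)\asymp\rho^n\,n^\alpha .
\]
\end{theo}

\begin{theo}\label{crit}
Assume {\bf P1}--{\bf P3} and $\max_c\gamma_c=0$. For each critical class $c$ to which no other critical class leads, the limit $\beta_c=\lim_n\sqrt n\,\PP(|Z_n^c|>0)$ exists in $]0,+\infty[$. Moreover, as $n\to+\infty$,
\[
\PP(|Z_n|>0)\sim\frac{(\ln n)^{\kappa-1}}{(\kappa-1)!\,\sqrt n}\ \sum_{c_1\to\cdots\to c_\kappa}\beta_{c_1}\,\beta_{c_1c_2}\cdots\beta_{c_{\kappa-1}c_\kappa},
\]
where the sum runs over the chains of $\kappa$ critical classes.
\end{theo}

\noindent\emph{One class.} The word is $+-$, $+0$ or $0$ according as $\lambda_c'(1)$ is negative, zero or positive. This gives $\alpha=0$, $-1/2$ or $-3/2$, the orders found in \cite{VW}, \cite{VD2} and \cite{PP}.

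\medskip
\noindent\emph{A line of types.} Take $p$ classes $\{1\}\to\cdots\to\{p\}$ with iid diagonal entries $M_0(i,i)$. When the common law is strongly, intermediately or weakly subcritical, the survival probability is of order
\[
\rho^nn^{p-1},\qquad\rho^nn^{p-3/2},\qquad\rho^nn^{p-5/2}
\]
respectively. So the set of possible exponents is exactly $\{-\frac32\}\cup\{-\frac12,0,\frac12,1,\ldots\}$; the value $-1$ never occurs. When the common law is critical, the angles $\omega_{cd}$ equal $\pi/4$ and
\[
\PP(|Z_n|>0)\sim\frac{\beta_{\{1\}}}{(p-1)!\,\sqrt n}\Big(\frac2\pi\ln n\Big)^{p-1}.
\]

\noindent\emph{The order of the classes matters.} Let $a$ equal $16$ or $1/16$ with probabilities $1/10$ and $9/10$. Independently, let $a'$ equal $9/16$ or $1/4$ with equal probabilities. Single type processes with these means have rates $3/5$ and $13/32$. Theorem \ref{sub} gives
\[
\PP(|Z_n|>0)\asymp\Big(\frac58\Big)^n\ \text{ if }M_0=\begin{pmatrix}a&1\\0&a'\end{pmatrix},\qquad
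\PP(|Z_n|>0)\asymp\Big(\frac35\Big)^nn^{-3/2}\ \text{ if }M_0=\begin{pmatrix}a'&1\\0&a\end{pmatrix}.
\]
In the first case, type 1 builds an exponentially large population, which then decays slowly as type 2. The function $\lambda(\theta)=\lim_n\EE[|M_0\cdots M_{n-1}|^\theta]^{1/n}$, $\theta\in[0,1]$, is the same in both cases. It determines the rate when there is one class, but not in general.

\medskip
\noindent\emph{Limits of the results.} Like the theorems of \cite{VD2,PP}, Theorem \ref{sub} gives an order of magnitude and not an equivalent. The condition $|r_{cd}|<1$ cannot simply be dropped. If $M_0=a\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ with $a$ as above, the survival probability is at most $(n+1)^{1/2}\,\EE[\exp(\frac12\min_{k\leq n}S^{\{1\}}_k)]\preceq(3/5)^nn^{-1}$, while (\ref{alpha}) would give $\alpha=-1/2$.

\section{On products of non negative random matrices}\label{products}

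The first lemma is of Furstenberg--Kesten type.

\begin{lemma}\label{FK}
Almost surely, all row sums and column sums of $M^c_{k,l}$ are $\asymp\exp S^c_{k,l}$, and so are all its entries if $l-k\ge n_0$. Moreover, for $k\le l\le m$,
\begin{equation}\label{add}
|S^c_{k,k+1}|\le C,\qquad|S^c_{k,m}-S^c_{k,l}-S^c_{l,m}|\le C.
\end{equation}
\end{lemma}

\begin{proof}
By {\bf P1}, the entries of $M_n$ are at most $K$. A product of at most $n_0$ factors can be completed, on either side, into a product of $n_0$ factors. By {\bf P2}, its row and column sums are thus $\asymp1$. Hence a product of $n_0$ to $2n_0$ factors has entries $\asymp1$. A longer product has the form $AM'A'$, where $A$ and $A'$ have entries $\asymp1$, so all its entries are $\asymp|M'|$. Finally, $|AA'|$ is the scalar product of the column sums of $A$ with the row sums of $A'$, which gives (\ref{add}).
\end{proof}

\subsection{Exponential change of measures}

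Let ${\bf S}_n=(S_n^c)_{c\in\CC}$, and let $(e_c)$ be the canonical basis of $\mathbb R^\CC$. In the next statement, $O(1)$ is a term bounded by a non random constant.

\begin{prop}\label{spectral}
There is an analytic function $\Lambda$ on $\mathbb R^\CC$ such that the following holds for each $t\in\mathbb R^\CC$.
\begin{enumerate}
\item[(i)] $\EE[e^{\langle t,{\bf S}_n\rangle}]\asymp e^{n\Lambda(t)}$. There is a probability $\PP^t$ whose density on $\sigma(f_0,\ldots,f_{n-1})$ is $\asymp e^{\langle t,{\bf S}_n\rangle-n\Lambda(t)}$, and $\PP^0=\PP$.
\item[(ii)] Under $\PP^t$, we have ${\bf S}_n-n\nabla\Lambda(t)=\mathcal M_n+O(1)$, where $\mathcal M$ is a martingale with bounded increments and $\mathcal M_0=0$. It satisfies the invariance principle with covariance $\nabla^2\Lambda(t)$. Each $(\mathcal M^c_n)^2-n\,\partial_c^2\Lambda(t)$ is a martingale up to a term $O(1)$.
\item[(iii)] $\langle a,\nabla^2\Lambda(t)a\rangle>0$ whenever $a$ has one or two non zero coordinates.
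\item[(iv)] Under $\PP^t$, the distribution function of $(S_n^c-n\,\partial_c\Lambda(t))/\sqrt n$ is uniformly within $C/\sqrt n$ of its Gaussian limit.
\end{enumerate}
\end{prop}

\begin{proof}
This is the classical spectral method \cite{HH}; we check that it applies. Endow the open simplex of $\mathbb R^c$ with the Hilbert metric. For any product $A$ of blocks, the maps $x\mapsto x\cdot A=xA/|xA|$ and $x\mapsto\ln|xA|$ are $1$-Lipschitz. By Birkhoff's theorem, the first one is $\varkappa$-Lipschitz, for a constant $\varkappa<1$, when $A$ has $n_0$ factors.

Let $X_0$ be the family of the centers of these simplices. Let $\mathbb X$ be the closure of its orbit under the semigroup generated by the support of $M_0$, acting block by block. By Lemma \ref{FK}, $\mathbb X$ is compact for the maximum of the Hilbert metrics. With $X_{k+1}=X_k\cdot M_k$ and $\varrho(x,M)=(\ln|x^cM^c|)_c$, we have ${\bf S}_n=\sum_{k<n}\varrho(X_k,M_k)$. The operators
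\[
P_t\varphi(x)=\EE\big[e^{\langle t,\varrho(x,M_0)\rangle}\varphi(x\cdot M_0)\big]
\]
act on Lipschitz functions on $\mathbb X$, depend analytically on $t\in\mathbb C^\CC$, and satisfy a Doeblin--Fortet inequality.

Let $t$ be real. If $\ln\varphi$ is $R$-Lipschitz, then $\ln P_t^{n_0}\varphi$ is $(\varkappa R+|t|)$-Lipschitz. For large $R$, the cone of such functions $\varphi$ is thus sent into a subcone of finite projective diameter. By the cone contraction argument (see \cite{Li}), $e^{-n\Lambda(t)}P_t^n$ converges exponentially fast to a rank one projection, for some real $\Lambda(t)$, and the eigenfunction $v_t$ is positive. This spectral gap persists in a complex neighborhood of $t$, so $\Lambda$ is analytic.

The densities $e^{\langle t,{\bf S}_n\rangle-n\Lambda(t)}v_t(X_n)/v_t(X_0)$ define $\PP^t$ and give (i). By differentiation in $t$, the mean and covariance of ${\bf S}_n$ under $\PP^t$ are $n\nabla\Lambda(t)+O(1)$ and $n\nabla^2\Lambda(t)+O(1)$. Under $\PP^t$, the Markov chain $(X_n)$ has a spectral gap on Lipschitz functions. We solve its Poisson equation, first for the conditional mean of the increments, then for the conditional covariance of the resulting martingale. Together with the invariance principle for martingales \cite{HaH}, this gives (ii).

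Suppose that (iii) fails for some $a$. The conditional variance of the increments of $\langle a,\mathcal M\rangle$ then has mean zero under the invariant law, so this martingale vanishes for some starting point in $\mathbb X$. By Lemma \ref{FK}, a change of starting point modifies ${\bf S}_n$ by $O(1)$. Since $\PP^t$ and $\PP$ are equivalent on finite time intervals, $\langle a,{\bf S}_n\rangle$ is non random up to $O(1)$ under $\PP$. This contradicts {\bf P3}. Finally, (iv) follows from the expansion of $P^n_{t+ise_c}$ for small real $s$ and from Esseen's inequality.
\end{proof}

In particular $\lambda_c(\theta)=\exp\Lambda(\theta e_c)$. We call \emph{walk} any process $(S_n)=(\pm S_n^c)$ under a probability $\PP^{\theta e_c}$, and also the analogous processes built from the transposed blocks, to which the proposition applies as well. We write $\QQ$ for the law of a walk and $\gamma=\pm\lambda_c'(\theta)/\lambda_c(\theta)$ for its drift, and we set
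\[
\bar S_n=S_n-n\gamma,\qquad O_n=\max_{k\le n}|\bar S_k|.
\]
By (\ref{add}) and (i), each of the following operations changes probabilities by a bounded factor and paths by $O(1)$.
\begin{itemize}
\item \emph{Cutting}: replacing a walk of length $n+n'$ by the concatenation of two independent copies of lengths $n$ and $n'$.
\item \emph{Reversing}: replacing $(S_{n-k}-S_n)_{k\le n}$ by a walk of drift $-\gamma$, built from the transposed blocks.
\end{itemize}
This approximate time reversal is the one used in \cite{PP2,PP}.

\begin{lemma}\label{upper}
For any walk, uniformly in $n\ge1$, $a\ge1$, $x\ge0$ and $y\in\mathbb R$:
\begin{enumerate}
\item[(a)] $\QQ(O_n\ge x\sqrt n)\preceq e^{-\eta x^2}$;
\item[(b)] $\QQ(S_n\in[y,y+a],\ O_n\ge x\sqrt n)\preceq a\,n^{-1/2}e^{-x}$;
\item[(c)] if $\gamma=0$, then $\QQ(\min_{k\le n}S_k\ge-a,\ O_n\ge x\sqrt n)\preceq a\,n^{-1/2}e^{-x}$.
\end{enumerate}
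\end{lemma}

\begin{proof}
Assertion (a) is Azuma's inequality. For (b), cut the walk into two halves. One of them deviates from its mean by at least $x\sqrt n/2-C$. Given this half, the other one must end in a prescribed interval of length $a+C$, which has probability $\preceq a/\sqrt n$ by Proposition \ref{spectral} (iv).

For (c), we may assume $a<\sqrt n$. Let $\tau$ be the exit time from $[-a,\sqrt n]$. Optional stopping gives $\QQ(S_\tau>\sqrt n)\preceq a/\sqrt n$. Hence the mean of $S_\tau^2$ is $\preceq a\sqrt n$, and so is the mean of $\tau$, by Proposition \ref{spectral} (ii). Thus $\QQ(\tau>n)\preceq a/\sqrt n$, which proves (c) for $x\le2$. For $x>2$, the event requires $S_\tau>\sqrt n$, followed by a rise of $(x-1)\sqrt n-C$ within $n$ steps. We conclude by Azuma's inequality after time $\tau$.
\end{proof}

\subsection{Fluctuations of concatenated walks}

Let $w=w_1\cdots w_m$ be an admissible word. To each letter we attach a walk whose drift $\gamma_j$ has the sign $w_j$. If $w_1=+$, this letter is allowed to be \emph{virtual}, in which case its walk is $S_k=k$. The other letters are \emph{real}.

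For $\bn=(n_1,\ldots,n_m)\in\mathbb N^m$, let $\|\bn\|$ be the sum of the $n_j$ over the real letters. Under $\QQ_\bn$, let $W$ be the concatenation of independent pieces of these walks, of lengths $n_1,\ldots,n_m$, and let $W_{\rm end}$ be its final value. We set
\[
\mu_j=\sum_{i\le j}\gamma_in_i,\qquad\Delta(\bn)=\max\big(|\mu_m|,\,-\min_j\mu_j\big),\qquad
\mathcal E_a=\{\min W\ge-a,\ W_{\rm end}\le a\}.
\]
The \emph{drift line} is the broken line through the heights $\mu_0=0,\mu_1,\ldots,\mu_m$. Let $v(\bn)$ be the product of a factor $(1+n_1)^{-1/2}$ if $w_1=0$ and of a factor $(1+n_m)^{-1/2}$ if $w_m=0$.

\begin{prop}\label{wordup}
For $a\ge1$ and $\|\bn\|=n\ge1$,
\begin{equation}\label{pointwise}
\QQ_\bn(\mathcal E_a)\preceq a^3\,n^{-1/2}\,v(\bn)\,\exp\big(-\eta(\Delta(\bn)-a)^+/\sqrt n\big).
\end{equation}
Furthermore, for $a\ge1$ and $n\ge0$,
\begin{equation}\label{summed}
\sum_{\|\bn\|=n}\QQ_\bn(\mathcal E_a)\preceq a^C(1+n)^{g(w)-1}.
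\end{equation}
\end{prop}

\begin{proof}
Cut each real piece into three parts of nearly equal lengths. On $\mathcal E_a$, the following holds.
\begin{itemize}
\item If $w_1=0$, the first part stays above $-a-C$.
\item If $w_m=0$, the last part, once reversed, stays above $-2a-C$.
\item The middle part of the longest real piece ends in an interval of length $2a+C$ which is determined by the other parts.
\item Some part deviates from its mean by at least $(\Delta(\bn)-a-C)/3m$.
\end{itemize}
The first three constraints concern three different parts. A union bound over the deviating part and Lemma \ref{upper} give (\ref{pointwise}).

The case $n=0$ of (\ref{summed}) is clear. For $n\ge1$, by (\ref{pointwise}) and a summation over integer values of $x$, it suffices to prove that for $x\ge1$,
\begin{equation}\label{count}
\sum_{\|\bn\|=n,\ \Delta(\bn)\le x\sqrt n}v(\bn)\preceq x^C\,n^{g(w)-1/2}.
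\end{equation}
If $w_j$ is a short $-$, then $\mu_j\le\gamma_jn_j$. If it is a short $+$, then $\mu_m-\mu_{j-1}\ge\gamma_jn_j$. In both cases $n_j\preceq\Delta(\bn)$, so the sum over $n_j$ contributes a factor $\preceq x\sqrt n$. A free summation over the length of a real long letter contributes a factor $\preceq n$, or $\preceq\sqrt n$ if this letter appears in $v$. We write $l,s,\epsilon$ for $l(w),s(w),\epsilon(w)$.

Suppose $\chi(w)=1$. Let $j_+$ be the position of the first $+$, and $j_-$ that of the last $-$. Given the other lengths, $n_{j_+}$ determines $n_{j_-}$, and $\mu_m$ is an affine function of $n_{j_+}$ with slope at least $\gamma_{j_+}$. So this pair of lengths takes $\preceq x\sqrt n$ values. The sum in (\ref{count}) is thus $\preceq x^Cn^{l-2+(s-\epsilon+1)/2}$, as claimed.

Suppose $\chi(w)=0$, so that the long letters are the zeros. If $x\ge\eta\sqrt n$, then (\ref{count}) is trivial for large $C$. Otherwise, for small $\eta$, the short letters occupy at most $n/2$ steps, and some zero has length at least $n/2m$. This length is determined by the others, and each factor of $v$ in which it appears is $\preceq n^{-1/2}$. The sum is thus $\preceq x^Cn^{l-1+(s-\epsilon)/2}$, as claimed.
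\end{proof}

\begin{lemma}\label{lower}
For any walk and any $R\ge1$, there is a constant $A$ such that, for large $n$:
\begin{enumerate}
\item[(a)] $\QQ(|\bar S_n-y|\le A,\ O_n\le A\sqrt n)\ge n^{-1/2}$ whenever $|y|\le R\sqrt n$;
\item[(b)] the event $\{\sum_{k\le n}e^{-S_k}\le A,\ R\le\bar S_n/\sqrt n\le R+1\}$ has probability at least $1/A$ if $\gamma>0$, and at least $1/(A\sqrt n)$ if $\gamma=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition \ref{spectral} (iv), we have $\QQ(|\bar S_n-y|\le a)\ge2n^{-1/2}$ for some $a=a(R)$ and large $n$. Subtracting Lemma \ref{upper} (b) with a large $x$ gives (a). If $\gamma>0$, the series $\sum_ke^{-S_k}$ converges almost surely, and (b) follows from the central limit theorem.

Let $\gamma=0$, and let $\tau$ be the exit time from $[-a,\eta\sqrt n]$. If the constant $a$ is large enough, optional stopping gives $\QQ(S_\tau>\eta\sqrt n)\ge1/(\eta\sqrt n+C)$. By Lemma \ref{upper} (c), we have $\QQ(\tau>n/2)\le C/\sqrt n$, where $C$ does not depend on $\eta$. For small $\eta$, the walk thus exits upwards before time $n/2$ with probability $\succeq n^{-1/2}$. Cutting at the value of $\tau$ and using the invariance principle afterwards, we get
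\[
\QQ\big(\min_{k\le n}S_k\ge-a,\ R\le S_n/\sqrt n\le R+1\big)\succeq n^{-1/2}.
\]
Now cut at time $k$. Use (\ref{pointwise}) with $w=0$ before this time and Lemma \ref{upper} (c) after it. This gives
\[
\int_{\{\min_{j\le n}S_j\ge-a\}}\sum_{k\le n}e^{-S_k}\,d\QQ\ \preceq\ \sum_{k\le n}\sum_{b\ge1}\frac{b^4e^{-b}}{(1+k)^{3/2}(1+n-k)^{1/2}}\ \preceq\ n^{-1/2},
\]
and (b) follows from Markov's inequality.
\end{proof}

\begin{prop}\label{wordlow}
Set $\nu(w)=(1+\epsilon(w))/2$. There are a constant $A$ and, for large $n$, a set $\mathcal N_n(w)\subset\{\bn:\|\bn\|=n\}$ of cardinality $\asymp n^{g(w)-1+\nu(w)}$ with the following properties. For $\bn\in\mathcal N_n(w)$, the long letters have lengths $\asymp n$, the short letters have lengths $\asymp\sqrt n$, and
\begin{equation}\label{good}
\QQ_\bn\Big(\sum_ke^{-W_k}\le A,\ |W_{\rm end}|\le A\Big)\succeq n^{-\nu(w)}.
\end{equation}
\end{prop}

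\begin{proof}
Choose the lengths of the short letters in $[\sqrt n,2\sqrt n]$. If $\chi(w)=0$, then $w$ contains a zero, by admissibility. Choose the lengths of all zeros but the first in $[\eta n,2\eta n]$; the remaining length is determined by $\|\bn\|=n$. If $\chi(w)=1$, choose the lengths of the long letters other than $j_+,j_-$ in $[\eta n,2\eta n]$. Then choose $n_{j_+},n_{j_-}$ such that $\|\bn\|=n$ and $|\mu_m|\le\sqrt n$. For small $\eta$, both are at least $n/C$ with $C$ independent of $\eta$, so that $\mu_j>0$ for $j_+\le j<j_-$. In both cases the number of choices is as announced, and $\Delta(\bn)\preceq\sqrt n$.

To prove (\ref{good}), we lift the path above its drift line at the beginning, and bring it down at the end. Let $j$ be the position of the first real long letter. By admissibility, all the letters before it are $+$. If $w_j=-$, the first letter is virtual and long, so $\mu_{j-1}\succeq n$. Let $h=\lfloor\eta'n\rfloor$. We take $\eta'$ so small that all long pieces have length at least $4h$, and that the drift line stays at or above $\mu_{j-1}/2$ during the first $h$ steps of piece $j$. The \emph{head} consists of the pieces before $j$ and of these $h$ steps. For a constant $R$ to be chosen, we require that $\sum e^{-W_k}$ be bounded over the head, and that the centered increment over these $h$ steps lie in $[R\sqrt h,(R+1)\sqrt h]$.

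This has probability $\succeq n^{-1/2}$ if $w_1=0$, and $\succeq1$ otherwise. For $j=1$, this is Lemma \ref{lower} (b). For $j>1$, by the same lemma, the pieces before $j$ have a bounded sum and end at or above $\mu_{j-1}\succeq\sqrt n$ with probability $\succeq1$. By the invariance principle, the next $h$ centered steps stay above $-\mu_{j-1}/4$ and end in the required window with probability $\succeq1$.

The \emph{tail} is the head of the reversed path, and we put the same requirement on it. By cutting, both requirements hold with probability $\succeq n^{-\epsilon(w)/2}$. The centered increments of $W$ over the head and over the tail are then $R\sqrt h+O(\sqrt n)$ and $-R\sqrt h+O(\sqrt n)$. Here and in the next paragraph, the constants in $O(\cdot)$ do not depend on $R$.

Set aside the $h$ steps which follow the head. With probability $\succeq1$, all the remaining stretches deviate from their means by $O(\sqrt n)$. To bring $W_{\rm end}$ to $O(1)$, the steps set aside must then have a prescribed centered increment $y=O(\sqrt n)$, up to $O(1)$. By Lemma \ref{lower} (a), they do so, while deviating by $O(\sqrt n)$ only, with probability $\succeq n^{-1/2}$. Between the head and the tail we now have $W\ge R\sqrt h-O(\sqrt n)$, which exceeds $\sqrt n$ if $R$ is large. Hence $\sum_ke^{-W_k}$ is bounded.
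\end{proof}

\section{Proof of the main theorems}

\subsection{Bounds for the non extinction probability}

An \emph{itinerary} of length $n$ consists of a chain $c_1\to\cdots\to c_m$ and of times
\[
0\le s_1\le t_1<s_2\le t_2<\cdots<s_m\le t_m\le n\qquad\text{with}\qquad\sum_j(t_j-s_j)\ge n-p^2.
\]
The intervals $[s_j,t_j]$ are its \emph{sojourns}, and the intervals $[t_j,s_{j+1}]$ are its \emph{gaps}. An individual \emph{follows} the itinerary if, for each $j$, its ancestors (itself included) in the generations of $[s_j,t_j]$ have their types in $c_j$. A line of descent makes at most $p$ steps which are not internal to a class. Hence every individual of a generation $n>p$ follows some itinerary of length $n$. Let $V_k$ be the number of individuals of generation $k$ which follow a given itinerary, and set
\[
W_k=\sum_jS^{c_j}_{s_j\wedge k,\,t_j\wedge k}.
\]

For each pair $c\to d$, fix a path $i_0,\ldots,i_h$ from $c$ to $d$, with $h\le p$. The interval $[t,t+h]$ is a \emph{bridge} from $c$ to $d$ if $M_{t+k-1}(i_{k-1},i_k)\ge\varepsilon_0$ for $1\le k\le h$. We fix $\varepsilon_0>0$ so that these events have positive probability. The next lemma adapts the classical moment bounds for one type (see \cite{Ag}).

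\begin{lemma}\label{moments}
For any itinerary, $\EE_z^\ff[V_k]\preceq|z|e^{W_k}$. Suppose moreover that $z\ne0$ is supported by $c_1$, that $s_1=0$ and $t_m=n$, that all sojourns have length at least $n_0$, and that all gaps are bridges between the corresponding classes. Then
\[
\EE_z^\ff[V_n]\asymp|z|e^{W_n}\qquad\text{and}\qquad\frac{{\rm Var}_z^\ff(V_n)}{\EE_z^\ff[V_n]^2}\preceq\frac1{|z|}\sum_{k<n}e^{-W_k}.
\]
\end{lemma}

\begin{proof}
The individuals which follow the itinerary form a branching process. Its mean matrices are the $M_k^{c_j}$ during the sojourns, and are bounded at the other times. By (\ref{add}), such an individual of generation $k$ has on average $\preceq e^{W_l-W_k}$ such descendants at time $l$. The lower bound on the mean follows from the estimate of the entries in Lemma \ref{FK}.

Consider the martingale obtained by conditioning $V_n$ on $\ff$ and on the first $k$ generations. Its increment at step $k$ is a sum of $V_k$ independent centered terms. By {\bf P1}, each has variance $\preceq e^{2(W_n-W_k)}$. Hence ${\rm Var}_z^\ff(V_n)\preceq|z|e^{2W_n}\sum_{k<n}e^{-W_k}$.
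\end{proof}

Therefore
\begin{equation}\label{first}
\PP_z^\ff(V_n>0)\preceq|z|\,e^{\min W}
\end{equation}
for any itinerary and, under the additional assumptions of the lemma,
\begin{equation}\label{second}
\PP_z^\ff(V_n>0)\succeq\Big(\sum_{k<n}e^{-W_k}\Big)^{-1}.
\end{equation}

\subsection{Proof of Theorem \ref{sub}}

We fix a chain $\bc$, and write $\rho,\alpha$ for $\rho(\bc),\alpha(\bc)$. It suffices to show that the itineraries along $\bc$ contribute $\preceq\rho^nn^\alpha$ to the survival probability, and that the survival probability is $\succeq\rho^nn^\alpha$. We fix a minimizer $(\theta_j)$ in (\ref{rho}) such that $\lambda_{c_j}(\theta_j)<\rho$ for all inactive $j$. To the index $j$ we attach the walk $S^{c_j}$ under $\PP^{\theta_je_{c_j}}$. The extra letter $+$ of the group of value $1$, if there is such a group, is virtual.

\subsubsection{Proof of the upper bound}

The lengths $n_j=t_j-s_j$ determine an itinerary up to a bounded number of choices, and they determine the law of $\min W$. By (\ref{first}), it is enough to prove that
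\[
U_n:=\sum_{n_1+\cdots+n_m=n}\EE\big[e^{\min W}\big]\preceq\rho^n(1+n)^\alpha.
\]
Set $h_0=0$, $h_j=W_{t_j}$, $\theta_0=1$ and $\theta_{m+1}=0$. Summation by parts gives
\[
\min W=\sum_{j=1}^m\theta_j(h_j-h_{j-1})-\sum_{j=0}^m(\theta_j-\theta_{j+1})(h_j-\min W).
\]
Let $D$ be the total length of the inactive sojourns. Let $H$ be the maximum of $h_j-\min W$ over the indices $0\le j\le m$ with $\theta_j>\theta_{j+1}$. The sojourns use independent environments, so Proposition \ref{spectral} (i) yields
\[
\EE\big[e^{\min W}\big]\preceq\prod_j\lambda_{c_j}(\theta_j)^{n_j}\int e^{-\eta H}d\QQ\preceq\rho^n\int e^{-\eta(D+H)}d\QQ,
\]
where, under $\QQ$, the pieces of $W$ are independent copies of the walks attached to the indices.

Suppose that $D+H\le k$, and consider a group of value $\theta$. The indices $j\geq1$ with $\theta_j=\theta$ form an interval $[j_1,j_2]$. Since $\theta>0$, we have $h_{j_2}-\min W\le k$. If $\theta<1$, we also have $h_{j_1-1}-\min W\le k$. Deleting the inactive pieces changes the increments of $W$ by at most $Ck$. So, if $\theta<1$, the concatenation of the pieces of the group satisfies $\mathcal E_{Ck}$. If $\theta=1$, the same holds after we put in front a virtual piece of length $\lceil-\min W\rceil$; we then use a union bound over this length.

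Under $\QQ$, the groups are independent. With $u_i(n)=(1+n)^{g(w^i)-1}$, inequality (\ref{summed}) gives
\[
U_n\preceq\rho^n\sum_{k\ge1}e^{-\eta k}k^C\sum_{D\le k\wedge n}(u_1*\cdots*u_q)(n-D).
\]
The sequence $u_i$ equals $(1+n)^{-3/2}$ if $w^i=0$, and $g(w^i)>0$ otherwise. Hence $(u_1*\cdots*u_q)(n)\asymp(1+n)^\alpha$, by (\ref{alpha}). Since $(1+n-D)^\alpha\le(1+n)^\alpha(1+D)^{|\alpha|}$, the upper bound follows.

\subsubsection{Proof of the lower bound}

We must show that the union bound over the itineraries loses only a constant. The reason is that different itineraries need different environments, by {\bf P3}.

We remove from $\bc$ the inactive classes and the groups whose word is $0$. If all words are $0$, we keep one of them. We denote again by $c_1\to\cdots\to c_m$ the remaining chain, and by $w^1,\ldots,w^q$ the remaining words. Now $\lambda_{c_j}(\theta_j)=\rho$ for all $j$, and $\alpha=\sum_ig(w^i)-1$. We set $\nu=\sum_i\nu(w^i)$. The class $c_1$ is reached with positive probability, and survival probabilities decrease with time. We may thus assume that the ancestor is in $c_1$ and that $n$ is large.

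\medskip
\noindent{\bf First step: a family of favorable events.}
Let $\mathcal T$ be the set of tuples $\bt=(\bn^1,\ldots,\bn^q)$ such that $\bn^i\in\mathcal N_{N_i}(w^i)$, for some integers $N_i\ge n/2q$ with sum $n$. By Proposition \ref{wordlow},
\[
\#\mathcal T\asymp n^{q-1}\prod_in^{g(w^i)-1+\nu(w^i)}=n^{\alpha+\nu}.
\]
To $\bt$ we associate the itinerary which starts with $s_1=0$ and ends at $t_m\geq n$, whose sojourns have the real lengths listed in $\bt$, and whose gaps have the lengths of the bridges. Let $a(\bt)$ be the virtual length, or $0$ if there is none. Let $\mathcal A_\bt$ be the event that all gaps are bridges and that the path of each group, virtual piece included, satisfies the event in (\ref{good}). We set
\[
X_\bt=\exp\Big(\sum_j\theta_jS^{c_j}_{s_j,t_j}\Big){\bf 1}_{\mathcal A_\bt}.
\]
By independence, Proposition \ref{spectral} (i) and (\ref{good}),
\begin{equation}\label{m1}
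\EE[X_\bt]\succeq\rho^nn^{-\nu}.
\end{equation}
On $\mathcal A_\bt$, the increment of the itinerary's path $W$ is $-a(\bt)+O(1)$ over the group of value $1$, and $O(1)$ over any other group. Hence $X_\bt\asymp e^{-a(\bt)}$ and $\sum_ke^{-W_k}\preceq e^{a(\bt)}$ on this event. By (\ref{second}),
\begin{equation}\label{max}
\PP^\ff(|Z_n|>0)\succeq\max_{\bt\in\mathcal T}X_\bt.
\end{equation}

\noindent{\bf Second step: control of the overlaps.}
For $\bt,\bt'\in\mathcal T$, set $D=\max_j|t_j-t'_j|$. Split the time axis into a bounded number of intervals, on each of which both itineraries stay in one sojourn or one gap. By (\ref{add}), the exponential in $\sqrt{X_\bt X_{\bt'}}$ is comparable to a product of independent factors, one for each interval. An interval of length $k$, on which the itineraries are in sojourns $j$ and $j'$, gives a factor of mean
\[
\asymp\exp\Big(k\,\Lambda\big(\tfrac12\theta_je_{c_j}+\tfrac12\theta_{j'}e_{c_{j'}}\big)\Big).
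\]
This equals $\rho^k$ if $j=j'$. It is at most $\rho^ke^{-\eta k}$ if $j\ne j'$, by Proposition \ref{spectral} (iii). Between $t_j$ and $t_j'$, the two itineraries are never in sojourns with the same index. Therefore
\[
\EE\big[\sqrt{X_\bt X_{\bt'}}\big]\preceq\rho^ne^{-\eta D}.
\]

When $D\le n^{1/4}$, we also use the indicator of $\mathcal A_\bt$. The common intervals $[s_j,t_j]\cap[s_j',t_j']$ are obtained from the sojourns of $\bt$ by removing $O(D)$ steps. So, on $\mathcal A_\bt$, the paths of the groups built from these intervals, with the virtual length $a(\bt)$, satisfy $\mathcal E_{C(1+D)}$. We change the measure on the common intervals and apply (\ref{pointwise}) to each group. As the zeros have lengths $\asymp n$, this gives
\[
\EE\big[\sqrt{X_\bt X_{\bt'}}\big]\preceq\rho^ne^{-\eta D}(1+D)^{3q}\,n^{-\nu}.
\]
If $\mathcal A_\bt$ and $\mathcal A_{\bt'}$ both occur, then $|a(\bt)-a(\bt')|\preceq1+D$. Given $\bt$ and $D$, there are thus $\preceq(1+D)^C$ tuples $\bt'$ which contribute. Summing over $D$, we obtain
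\begin{equation}\label{m2}
\sum_{\bt'\in\mathcal T}\EE\big[\sqrt{X_\bt X_{\bt'}}\big]\preceq\rho^nn^{-\nu}.
\end{equation}

\noindent{\bf Last step: conclusion.}
We have $\sum X_\bt\le\sqrt{\max X_\bt}\,\sum\sqrt{X_\bt}$. By the Cauchy--Schwarz inequality, (\ref{m1}) and (\ref{m2}),
\[
\EE\big[\max_\bt X_\bt\big]\ge\frac{\big(\sum_\bt\EE[X_\bt]\big)^2}{\sum_{\bt,\bt'}\EE\big[\sqrt{X_\bt X_{\bt'}}\big]}\succeq\#\mathcal T\,\rho^nn^{-\nu}\asymp\rho^nn^\alpha.
\]
With (\ref{max}), this proves Theorem \ref{sub}.\hfill$\Box$

\subsection{Proof of Theorem \ref{crit}}

Up to a bounded correction, the logarithm of the size of a critical class is a martingale as long as the class receives no immigrants. We compute the mean gain due to immigration between times $n$ and $(L+1)n$, and we add up these gains.

We set $Y(z)=\ln(1+|z|)$, $Y_n=Y(Z_n)$ and $Y_n^c=Y(Z_n^c)$. An event is \emph{negligible} if its probability is $O(n^{-k})$ for every $k$. Martingales refer to the filtration $\sigma(f_0,\ldots,f_{k-1},Z_0,\ldots,Z_k)$, for which $(Z_k)$ is a Markov chain.

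The \emph{level} of a type $j$ is the largest number of critical classes met by a path from $1$ to $j$, endpoints included and the trivial path being allowed. Along a line of descent the level never decreases, and it increases on entering a critical class. For $1\le\ell\le\kappa$, let $\CC_\ell$ be the set of critical classes of level $\ell$. For $\ell\geq0$, let $T_\ell$ be the first time at which no individual has level at most $\ell$. The extinction time is $T_\kappa$, and the classes of $\CC_\ell$ receive no immigrants after time $T_{\ell-1}$. Let $T_\ell'\le T_\ell$ be the first time, from $T_{\ell-1}$ on, at which these classes are all empty.

\subsubsection{Preliminary bounds and a harmonic function}

\begin{lemma}\label{crude}
Uniformly in $z$, $n\ge1$ and $x\ge0$, we have $\PP_z(Y_n\ge Y(z)+x\sqrt n)\preceq e^{-x/2}$. Moreover $\PP(T_0>n)\preceq e^{-\eta n}$, and the event $\{T'_\ell\le n,\ T_\ell>n+n^{2/3}\}$ is negligible.
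\end{lemma}

\begin{proof}
Let $O_n^c=\max_{k\le n}|S_k^c-k\gamma_c|$. There are $\preceq n^C$ itineraries, and $\gamma_c\le0$ for all $c$. So Lemma \ref{moments} gives $\EE_z^\ff[1+|Z_n|]\preceq(1+|z|)n^C\exp(2\sum_cO_n^c)$. The first claim follows from Markov's inequality and Lemma \ref{upper} (a).

Choose $\theta\in\,]0,1[$ such that $\lambda_c(\theta)<1$ for all subcritical classes. For an itinerary made of such classes, $\PP_z(V_n>0)\preceq\EE[(|z|e^{W_n})^\theta]\preceq|z|e^{-\eta n}$. Hence the probability that some line of descent avoids the critical classes during $n$ generations is $\preceq|z|e^{-\eta n}$. This proves the second claim. For the third one, an individual of level at most $\ell$ has no ancestor in a critical class from time $T'_\ell$ on. It remains to note that $Y_n\le n^{3/5}$ outside a negligible event.
\end{proof}

\begin{lemma}\label{harmonic}
Let $c$ be a critical class, and let $(\widehat Z_n)$ be the process on $\mathbb N^c$ in which only the children with types in $c$ are kept. Then
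\begin{equation}\label{alone}
\PP_z(\widehat Z_n\ne0)\preceq Y(z)/\sqrt n.
\end{equation}
There is a non decreasing function $H_c$ on $\mathbb N^c$ such that $H_c(0)=0$, $|H_c-Y|\le C$ and $\EE_z[H_c(\widehat Z_1)]=H_c(z)$.
\end{lemma}

\begin{proof}
By (\ref{first}), we have $\PP_z(\widehat Z_n\ne0)\le\EE[1\wedge C|z|\exp(\min_{k\le n}S_k^c)]$. So (\ref{alone}) follows from Lemma \ref{upper} (c).

Let ${\bf 1}$ be the column vector of ones. By contraction, $M^c_{k,n}{\bf 1}/|M^c_{k,n}{\bf 1}|$ converges as $n\to+\infty$ to a column vector ${\bf u}_k$, with entries $\asymp1$, which depends only on $f_k,f_{k+1},\ldots$ We have $M_k^c{\bf u}_{k+1}=e^{\zeta_k}{\bf u}_k$, where $(\zeta_k)$ is stationary and bounded. Since $\sum_{k<n}\zeta_k=S_n^c+O(1)$, the mean of $\zeta_0$ is $\gamma_c=0$. Let $P$ be the transition operator of $\widehat Z$, and set
\[
\psi(z)=\EE[\ln(1+z{\bf u}_0)]=Y(z)+O(1),\qquad\phi(z)=(1+|z|)^{-1/2}.
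\]
As ${\bf u}_1$ is independent of $\widehat Z_1$, we have $P\psi(z)=\EE_z[\ln(1+X)]$ with $X=\widehat Z_1{\bf u}_1$. Let $z\ne0$. Given $\ff$, the variable $X$ has mean $\mu=e^{\zeta_0}z{\bf u}_0\asymp|z|$ and variance at most $K|z|$. Furthermore,
\[
\Big|\ln\frac{1+X}{1+\mu}\Big|\le\frac{2|X-\mu|}\mu+\ln(1+\mu){\bf 1}_{\{X<\mu/2\}},\qquad
\ln(1+\mu)=\zeta_0+\ln(1+z{\bf u}_0)+O(1/|z|).
\]
Taking expectations, we get $|P\psi-\psi|\preceq\phi\,{\bf 1}_{\{z\ne0\}}$.

By Jensen's inequality, $P^k\phi(z)\ge\EE[(1+C|z|e^{S_k^c})^{-1/2}]$. Since $\lambda_c(-1/2)>1$, there are $k$ and $R$ such that $P^k\phi(z)\ge2\phi(z)$ for $|z|\ge R$. Hence
\[
\phi\,{\bf 1}_{\{z\ne0\}}\le P^k\phi-\phi+2\cdot{\bf 1}_{\{0<|z|<R\}}.
\]
By (\ref{alone}), the finitely many states with $0<|z|<R$ are transient. Applying $P^n$ and summing over $n$, we see that $\sum_nP^n|P\psi-\psi|$ is bounded. The function $H_c=\lim_nP^n\psi$ is thus well defined, harmonic, and within a constant of $Y$. It is non decreasing because each $P^n\psi$ is.
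\end{proof}

It follows that $(H_c(Z_n^c))_{n\geq0}$ is a submartingale, and a martingale once no living individual outside $c$ has a type which leads to $c$. In particular,
\[
m_c(n):=\EE[H_c(Z_n^c)]
\]
is non decreasing in $n$.

\subsubsection{Brownian approximation}

Fix $1\le\ell\le\kappa$. Let $(B^c)$ be a centered Brownian motion indexed by the critical classes, with covariance $\Sigma$. For $x\in[0,+\infty[^{\,\CC_\ell}$, let $\tau_c=\inf\{s\ge0:x_c+B_s^c\le0\}$. For an integer $L\ge1$ and $d\in\CC_{\ell+1}$, we set
\[
\Phi_L(x)=\PP\Big(\max_{c\in\CC_\ell}\tau_c>L\Big),\qquad
\Psi_L^d(x)=\EE\Big[\max_{c\to d}\ \max_{s\le\tau_c\wedge L}(B_s^c-B_s^d)\Big].
\]
Here and below, maxima and sums over $c\to d$ run over the classes $c\in\CC_\ell$ with $c\to d$; there is at least one. Both functions are continuous in $x$.

\begin{lemma}\label{scaling}
Fix $L$ and $R$. Let $z$ be a population with no individual of level less than $\ell$, such that $Y(z)\le R\sqrt n$. Set $x_c=Y(z^c)/\sqrt n$. Then, as $n\to+\infty$, uniformly in $z$,
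\begin{gather}
\PP_z(Z_{Ln}^c\ne0\text{ for some }c\in\CC_\ell)=\Phi_L(x)+o(1),\label{scal1}\\
\Psi^d_L(x)-o(1)\le\frac{\EE_z[H_d(Z^d_{Ln})]}{\sqrt n}\le\Psi^d_L(x)+\frac{Y(z)}{\sqrt n}+o(1).\label{scal2}
\end{gather}
\end{lemma}

\begin{proof}
By compactness, we may argue along a sequence for which $x$ converges. Set $N=Ln$ and
\[
\tau_c^\pm=\min\{k\ge0:Y(z^c)+S_k^c\le\pm n^{1/3}\},\qquad
D^\pm=\max_{c\to d}\ \max_{k\le\tau_c^\pm\wedge N}(S_k^c-S_k^d).
\]
By the invariance principle, the times $\tau_c^\pm/n$ converge in law to the $\tau_c$, jointly with the rescaled walks. With Lemma \ref{upper} (a), this gives $\EE[D^\pm]/\sqrt n=\Psi_L^d(x)+o(1)$. Note also that $\EE_z[S_T^d]=O(1)$ for any stopping time $T\le N$, by Proposition \ref{spectral} (ii).

The classes $c\in\CC_\ell$ receive no immigrants. By Lemma \ref{moments}, outside a negligible event, the class $c$ is empty at time $\tau_c^-$, and it is not empty at time $N$ if $\tau_c^+>N$. This proves (\ref{scal1}).

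\medskip
\noindent{\it Upper bound in (\ref{scal2}).} We discard the types which do not lead to $d$. By Azuma's inequality, outside a negligible event, $S^{e}_{k,l}\le S^d_{k,l}+n^{1/3}$ for all subcritical classes $e$ and all $k\le l\le N$.

An itinerary consists of a possible sojourn $[0,t_1]$ in a class $c\in\CC_\ell$, then of sojourns in subcritical classes, and then of a possible sojourn in $d$. Outside a negligible event, no individual follows an itinerary whose sojourn in $c$ reaches $\tau_c^-$. The other itineraries satisfy $W_k\le D^-+S_k^d+Cn^{1/3}$. By Lemma \ref{moments} and Markov's inequality, outside a negligible event,
\[
\ln|Z_k|\le U_k:=Y(z)+D^-+S_k^d+Cn^{1/3}\qquad\text{for all }k\le N.
\]
Let $T$ be the minimum of $N$ and of the first time at which no individual lies outside $d$. We have $U_0\ge0$, and $U_k\ge0$ for $k<T$ because $|Z_k|\ge1$. Hence $U_T\ge-C$, and so $Y_T^d\le U_T+C$. By Lemma \ref{crude} and the Cauchy--Schwarz inequality, negligible events contribute $o(1)$ to the expectations. Therefore
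\[
\EE_z[H_d(Z_N^d)]=\EE_z[H_d(Z_T^d)]\le Y(z)+\EE[D^-]+o(\sqrt n).
\]

\noindent{\it Lower bound in (\ref{scal2}).} Now let $T=N\wedge\max_{c\to d}\tau_c^+$ and $h=\lceil n^{1/4}\rceil$. By the submartingale property, it suffices to prove that, outside a negligible event,
\begin{equation}\label{claim}
Y_T^d\ge D^++S_T^d-Ch.
\end{equation}
This is trivial if $T\le3h$. Otherwise we work given $\ff$. Choose $c\to d$ and $k_\star\le\tau_c^+\wedge N$ which maximize $Y(z^c)+S_{k_\star}^c-S_{k_\star}^d$, and let $D\ge D^+$ be this maximum. Consider the path
\[
\widetilde W_k=Y(z^c)+S_k^c\quad\text{for }k\le k_\star,\qquad\widetilde W_k=D+S_k^d\quad\text{for }k_\star\le k\le T.
\]
We claim that $\widetilde W_k>n^{1/3}$ for all $k<T$. This is clear for $k<k_\star$. For $k_\star\le k<T$, some class $c'\to d$ has $k<\tau_{c'}^+$, and by maximality $\widetilde W_k\ge Y(z^{c'})+S_k^{c'}>n^{1/3}$. In particular $z^c\ne0$.

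Outside a negligible event, each subinterval of $[0,N]$ of length $h$ contains a bridge from $c$ to $d$. Choose such a bridge inside $[h,T-h]$ and within distance $2h$ of $k_\star$. It defines an itinerary $c\to d$ of length $T$, for which $\ln|z^c|+W_k=\widetilde W_k+O(h)$. Apply Lemma \ref{moments} to the descendants of $z^c$. By Chebyshev's inequality, $V_T$ is at least half its mean, except with probability $\preceq N\exp(Ch-n^{1/3})$. This proves (\ref{claim}).
\end{proof}

\begin{lemma}\label{brownian}
Set $b_{cd}=\beta_{cd}\,\sigma_d/\sigma_c$. Uniformly in $L\ge1$ and $x$,
\[
\Big|\sqrt L\,\Phi_L(x)-\sqrt{\frac2\pi}\sum_{c\in\CC_\ell}\frac{x_c}{\sigma_c}\Big|\preceq\frac{1+|x|^2}{L^{\eta}},\qquad
\Big|\Psi_L^d(x)-\ln L\sum_{c\to d}b_{cd}\,x_c\Big|\preceq1+|x|^2.
\]
\end{lemma}

\begin{proof}
By a theorem of Spitzer \cite{Sp}, the exit time of standard planar Brownian motion from a wedge of angle $\omega$ has finite moments of all orders less than $\pi/2\omega$. For $c\ne c'$, by {\bf P3}, the time $\tau_c\wedge\tau_{c'}$ is such an exit time with $\omega<\pi$. By monotonicity in $x$ and scaling, there is $\delta\in\,]1/2,1[$ such that
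\begin{equation}\label{wedge}
\EE[(\tau_c\wedge\tau_{c'})^\delta]\preceq|x|^{2\delta}.
\end{equation}
The reflection principle gives $\PP(\tau_c>L)=\sqrt{2/\pi}\;x_c/(\sigma_c\sqrt L)+O(x_c^2/L)$. The first estimate follows from Bonferroni's inequalities and (\ref{wedge}).

Set $D_c(L)=\max_{s\le\tau_c\wedge L}(B_s^c-B_s^d)$. For $c\ne c'$, we have $D_c(L)\wedge D_{c'}(L)\le\max_{s\le\tau_c\wedge\tau_{c'}}|B_s|$. The right hand side has mean $\preceq|x|$, by the Burkholder--Davis--Gundy inequality and (\ref{wedge}). Hence
\[
\Psi_L^d(x)=\sum_{c\to d}\EE[D_c(L)]+O(|x|).
\]

Let $\sigma^2$ be the variance of $B_1^c-B_1^d$. In coordinates in which $(B^c,B^d)$ is standard, the region $\{x_c+B^c>0,\ B^c-B^d<y\}$ is a wedge. The cosine of its angle is the correlation of $B^c$ and $B^c-B^d$, so this angle is $\omega=\omega_{cd}$. The starting point is at distances $x_c/\sigma_c$ and $y/\sigma$ from the two sides. Since the polar angle is harmonic,
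\[
\PP(D_c(\infty)\ge y)=\frac\varphi\omega,\qquad\text{where}\quad\frac{\sin\varphi}{\sin(\omega-\varphi)}=\frac{\sigma x_c}{\sigma_cy}.
\]
As $\sigma\sin\omega=\sigma_d\sqrt{1-r_{cd}^2}$, this probability equals $2b_{cd}\,x_c/y+O(x_c^2/y^2)$, and it is always $\preceq x_c/y$. Integrating over $y\le\sqrt L$, we get
\[
\EE\big[D_c(\infty)\wedge\sqrt L\big]=2b_{cd}\,x_c\ln^+(\sqrt L/x_c)+O(x_c)=b_{cd}\,x_c\ln L+O(1+x_c^2).
\]
Finally,
\[
-\sqrt L\,{\bf 1}_{\{\tau_c>L\}}\le D_c(L)-D_c(\infty)\wedge\sqrt L\le(D_c(L)-\sqrt L)^+.
\]
The left hand side has mean $O(x_c)$. By the strong Markov property, the right hand side has mean $\preceq\sqrt L\,\PP(D_c(\infty)\ge\sqrt L)\preceq x_c$.
\end{proof}

\subsubsection{Induction on the level}

We prove by induction on $\ell$ that there are constants $a_c>0$ such that
\begin{equation}\label{induction}
m_c(n)\sim a_c(\ln n)^{\ell-1}\qquad\text{for all }c\in\CC_\ell.
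\end{equation}
For $\ell=1$, we have $0\le m_c(n+1)-m_c(n)\le\EE[H_c(Z_{n+1}^c);T_0>n]$, which is summable by Lemma \ref{crude}. So $m_c(n)$ increases to a finite limit $a_c$. Since $\sigma_c>0$, the size $|Z_n^c|$ exceeds any given bound with positive probability for some $n$. As $H_c\ge\max(0,Y-C)$, this gives $a_c>0$.

Assume now (\ref{induction}) up to level $\ell$. We set
\[
u_k(n)=\frac{(\ln(n+2))^{k-1}}{\sqrt{n+1}},\qquad y_n=\frac{Y_n}{\sqrt n},\qquad x_n^c=\frac{Y_n^c}{\sqrt n},\qquad\mathcal B_n=\{T_{\ell-1}\le n<T_\ell\}.
\]

\noindent{\bf First step: a priori estimates.}
Let $1\le k\le\ell$. By the Markov property at time $n$ and (\ref{alone}),
\[
\PP(T_k'>2n)\le\PP(T_{k-1}>n)+Cn^{-1/2}\sum_{c\in\CC_k}\EE[Y_n^c].
\]
With Lemma \ref{crude}, this gives $\PP(T_k>n)\preceq u_k(n)$ for $k=0,1,\ldots,\ell$ successively.

Set $N_i=\lfloor2^{-i}n\rfloor$. On $\{T_k>n\}$, we have
\[
Y_n\le Y_0+\sum_{i\geq0}(Y_{N_i}-Y_{N_{i+1}})^+\,{\bf 1}_{\{T_k>N_{i+1}\}}.
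\]
By Lemma \ref{crude}, the term of index $i$ has $\mathbb L^3$ norm $\preceq\sqrt{N_i}\,u_k(N_{i+1})^{1/3}\preceq2^{-i/6}\sqrt n\,u_k(n)^{1/3}$. Hence
\begin{equation}\label{apriori}
\EE[(1+y_n)^3;\,T_k>n]\preceq u_k(n)\qquad\text{for }0\le k\le\ell.
\end{equation}
Note that $u_{\ell-1}=o(u_\ell)$, and that $\EE[Y_n^c]=m_c(n)+O(\PP(T_\ell>n))$ for $c\in\CC_\ell$. Therefore
\begin{equation}\label{mean}
\EE[x_n^c;\mathcal B_n]\sim a_c\,u_\ell(n)\qquad\text{for }c\in\CC_\ell.
\end{equation}

\noindent{\bf Second step: passage to the next level.}
Let $\ell<\kappa$ and $d\in\CC_{\ell+1}$. Since $H_d(Z^d_k)$ is a martingale after time $T_\ell$,
\[
\frac{m_d((L+1)n)-m_d(n)}{\sqrt n}=\EE[G_n;T_\ell>n],\qquad\text{where}\quad G_n=\frac{\EE_{Z_n}[H_d(Z^d_{Ln})]-H_d(Z_n^d)}{\sqrt n}.
\]
By Lemma \ref{crude}, we have $0\le G_n\preceq y_n+\sqrt L$. Fix $L$ and $R$. By Lemmas \ref{scaling} and \ref{brownian}, for large $n$,
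\[
\Big|G_n-\ln L\sum_{c\to d}b_{cd}\,x_n^c\Big|\le C(1+y_n^2)\qquad\text{on }\mathcal B_n\cap\{y_n\le R\},
\]
where $C$ depends neither on $L$ nor on $R$. By (\ref{apriori}), the event $\{T_{\ell-1}>n\}$ contributes $o(u_\ell(n))$ to the expectations, and the event $\{T_\ell>n,\,y_n>R\}$ contributes $\preceq\sqrt L\,R^{-2}u_\ell(n)$. We use (\ref{apriori}) and (\ref{mean}), and we let $n\to+\infty$, then $R\to+\infty$. With $\Gamma=\sum_{c\to d}b_{cd}\,a_c$, we obtain
\[
\limsup_{n\to+\infty}\Big|\frac{m_d((L+1)n)-m_d(n)}{(\ln n)^{\ell-1}}-\Gamma\ln L\Big|\le C,
\]
where $C$ does not depend on $L$. We sum these increments along the powers of $L+1$. As $m_d$ is monotone, all the limit points of $m_d(n)/(\ln n)^\ell$ lie between the two numbers $(\Gamma\ln L\pm C)/(\ell\ln(L+1))$. Letting $L\to+\infty$, we get (\ref{induction}) at level $\ell+1$, with
\begin{equation}\label{recursion}
\frac{a_d}{\sigma_d}=\frac1\ell\sum_{c\to d}\beta_{cd}\,\frac{a_c}{\sigma_c}.
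\end{equation}

\noindent{\bf Last step: the survival probability.}
Take $\ell=\kappa$. Apart from the event $\{T_{\kappa-1}>n\}$, of probability $o(u_\kappa(n))$, we have $T'_\kappa>(L+1)n$ exactly when $\mathcal B_n$ occurs and some class of $\CC_\kappa$ is not empty at time $(L+1)n$. By (\ref{scal1}) and (\ref{apriori}),
\[
\PP(T_\kappa'>(L+1)n)=\EE[\Phi_L(x_n);\mathcal B_n]+o(u_\kappa(n)).
\]
Set $\beta=\sqrt{2/\pi}\,\sum_{c\in\CC_\kappa}a_c/\sigma_c$. Lemma \ref{brownian}, (\ref{apriori}) and (\ref{mean}) give
\[
\limsup_{n\to+\infty}\Big|\frac{\sqrt L\ \PP(T'_\kappa>(L+1)n)}{u_\kappa(n)}-\beta\Big|\preceq L^{-\eta}.
\]
We have $u_\kappa((L+1)n)\sim u_\kappa(n)/\sqrt{L+1}$, and $\PP(T'_\kappa>n)$ is monotone in $n$. Letting $L\to+\infty$, we obtain $\PP(T'_\kappa>n)\sim\beta\,u_\kappa(n)$. By Lemma \ref{crude},
\[
\PP(|Z_n|>0)=\PP(T_\kappa>n)\sim\beta\,\frac{(\ln n)^{\kappa-1}}{\sqrt n}.
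\]

For $c\in\CC_1$, apply this result to the process restricted to the types which lead to $c$. Its types outside $c$ have level $0$, so $\beta_c$ exists and equals $\sqrt{2/\pi}\;a_c/\sigma_c$. In a chain of $\kappa$ critical classes, the class of rank $j$ has level $j$. Iterating (\ref{recursion}), we thus find
\[
\beta=\frac1{(\kappa-1)!}\sum_{c_1\to\cdots\to c_\kappa}\beta_{c_1}\,\beta_{c_1c_2}\cdots\beta_{c_{\kappa-1}c_\kappa},
\]
and Theorem \ref{crit} is proved.\hfill$\Box$

\end{document}
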